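# Complete one-loop matching of the low-energy constants of chiral perturbation theory to loops with dynamical resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vector, axial-vector, scalar and pseudoscalar resonances are integrated out at one loop, with the spin-1 fields in the antisymmetric tensor representation. For any number of flavours, the effective Lagrangian at chiral orders $Q^2$ and $Q^4$ is obtained in closed form in $d$ dimensions. This gives the poles and the finite parts of all low-energy constants, including those of Goldstone-boson scattering. For three flavours and vector mesons only, the result corrects the renormalisation coefficients of Terschlüsen and Leupold.

## I. Introduction and summary

### A. Resonances and low-energy constants

The order-$Q^4$ constants $L_i$ of chiral perturbation theory (χPT) [1] are commonly estimated from tree-level resonance exchange [2]. Such estimates cannot follow the scale dependence of the $L_i$, which is a one-loop effect. A matching at that accuracy needs the loops with resonances.

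### B. Earlier one-loop calculations

Terschlüsen and Leupold [3] addressed the whole effective action at orders $Q^2$ and $Q^4$. They computed the poles for three flavours and vector mesons only. Having found the standard heat kernel inapplicable to tensor fields, they used a non-covariant expansion. Finite parts of masses and decay constants followed in [4].

Individual constants have been obtained from particular Green functions:

- $L_{10}$ in [5, 6];
- $L_9$, or its two-flavour analogue, in [6, 7];
- $L_8$ in [6, 8];
- $F$, $L_4$ and $L_5$ in [9].

The divergences of the theory with scalar and pseudoscalar resonances are known [10], as are those of the hidden local symmetry model [11]. For $L_1$, $L_2$ and $L_3$, Ref. [12] analyses the structure of the one-loop matching. We know of no explicit one-loop expressions for these three constants, finite parts included, from the Lagrangian of [2].

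### C. Results

We carry out the full one-loop matching for the Lagrangian of [2], extended by the quark-mass dependence of the resonance masses, for $N$ flavours.

1. The effective Lagrangian is the sum of Eqs. (15) and (18)–(21). It is exact in $d$ and manifestly chirally invariant.
2. Its poles and finite parts are listed in Eqs. (24)–(26). They include the four-Goldstone sector and the loops containing both a vector and a scalar resonance.
3. For the model of [3], every coefficient that involves the coupling $h_P$ changes (Table I).

Section II sets up the calculation. Section III evaluates the loops and compares them with the partial results above. Section IV adds the pseudoscalar singlet.

## II. General considerations

### A. Lagrangian

We use the building blocks $u_\mu,\chi_\pm,f_\pm^{\mu\nu}$ and $\nabla_\mu=\partial_\mu+[\Gamma_\mu,\cdot\,]$ of [2], with traceless $u_\mu$ and $f_\pm$. With $w_{\mu\nu}=i[u_\mu,u_\nu]$ they obey

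$$\Gamma_{\mu\nu}=-\tfrac i4(w+2f_+)_{\mu\nu},\qquad f_{-\mu\nu}=\nabla_\nu u_\mu-\nabla_\mu u_\nu .\tag{1}$$

The resonances are hermitian $N\times N$ matrices, and

$$\begin{aligned}\mathcal L={}&\tfrac{F^2}4\langle u\cdot u+\chi_+\rangle+\sum_{R=S,P}\big\langle\tfrac12\nabla_\mu R\nabla^\mu R-\tfrac12R\mathcal M_R^2R+RJ_R\big\rangle\\&+\sum_{R=V,A}\big\langle-\tfrac12\nabla^\lambda R_{\lambda\mu}\nabla_\nu R^{\nu\mu}+\tfrac14R_{\mu\nu}\mathcal M_R^2R^{\mu\nu}+R_{\mu\nu}J_R^{\mu\nu}\big\rangle .\end{aligned}\tag{2}$$

Here $\mathcal M_R^2=M_R^2-e_R\{\chi_+,\cdot\,\}$ and

$$J_V=\frac{F_Vf_++G_Vw}{2\sqrt2},\quad J_A=\frac{F_Af_-}{2\sqrt2},\quad J_S=c_d\,u\cdot u+c_m\chi_+,\quad J_P=id_m\chi_- .$$

The model of [3] has $N=3$, only $R=V$, and $e_V=0$, $F_V=f_V$, $G_V=f_Vh_P/4$.

Counter terms are added for $\langle u\cdot u\rangle$, $\langle\chi_+\rangle$ and the order-$Q^4$ operators. The latter are written $\sum_i\tilde L_iO_i$, with

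$$\begin{gathered}O_0=\langle u_\mu u_\nu u^\mu u^\nu\rangle,\quad O_1=\langle u\cdot u\rangle^2,\quad O_2=\langle u_\mu u_\nu\rangle\langle u^\mu u^\nu\rangle,\quad O_3=\langle(u\cdot u)^2\rangle,\\O_4=\langle u\cdot u\rangle\langle\chi_+\rangle,\quad O_5=\langle u\cdot u\,\chi_+\rangle,\quad O_6=\langle\chi_+\rangle^2,\quad O_7=\langle\chi_-\rangle^2,\quad O_9=-\tfrac12\langle wf_+\rangle,\\\langle\chi_\pm^2\rangle=O_8\pm2O_{12},\qquad\langle f_\pm^2\rangle=O_{11}\pm2O_{10}.\end{gathered}$$

Thus $L_{11}=H_1$, $L_{12}=H_2$ and $\langle w^2\rangle=2(O_3-O_0)$. We abbreviate

$$\begin{gathered}g=\frac{G_V^2}{F^2},\quad h=\frac{F_VG_V}{F^2},\quad y_{V,A}=\frac{F_{V,A}^2}{F^2},\quad(z_1,z_2,z_3,z_4)=\frac{(c_d^2,\,c_dc_m,\,c_m^2,\,d_m^2)}{F^2},\\\bar N=N-\frac2N,\qquad a=\frac{d-1}d,\qquad b=\frac1{d(d+2)} .\end{gathered}$$

### B. The fluctuation operator

We calculate in Euclidean space, where each contracted index pair changes sign and $\mathcal L_E=-\mathcal L$. The leading-order equation of motion is then

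$$\nabla_\mu u_\mu=-\tfrac i2\big(\chi_--\langle\chi_-\rangle/N\big).$$

It may be used in one-loop terms of order $Q^4$.

On the space of hermitian matrices, with trace $\operatorname{tr}$, define $\mathsf c(X)=i[X,\cdot\,]$ and $\mathsf a(X)=\{X,\cdot\,\}$. Put

$$\vartheta_\mu=\mathsf c(u_\mu),\quad\alpha_\mu=\mathsf a(u_\mu),\quad T=\vartheta_\mu^T\vartheta_\mu,\quad T'=\alpha_\mu\alpha_\mu,\quad\Omega_{\mu\nu}=[\nabla_\mu,\nabla_\nu].$$

Let $\mathcal P$ project on traceless matrices. Let $(\mathsf dX)_{\mu\nu}=\nabla_\mu X_\nu-\nabla_\nu X_\mu$ and $(\mathsf d^TY)_\mu=-\nabla_\lambda Y_{\lambda\mu}$. The scalar product is $(X,Y)=\int\langle XY\rangle$, with an extra factor $\frac12$ for antisymmetric tensors.

The resonance integrals are Gaussian. They add to the leading-order action

$$2\sum_{V,A}(J_R,K_R^{-1}J_R)-\frac12\sum_{S,P}(J_R,K_R^{-1}J_R)+\frac12\sum_R\operatorname{Tr}\ln K_R,\tag{3}$$

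where $K_{V,A}=\mathcal M^2+\mathsf d\mathsf d^T$ and $K_{S,P}=\mathcal M^2-\nabla^2$.

Now write $U=ue^{i\xi}u$ with $\xi=\sqrt2\,\phi/F$ traceless. The first variations are

$$\delta u_\mu=-\nabla_\mu\xi,\quad\delta\Gamma_\mu=-\tfrac i4\vartheta_\mu\xi,\quad\delta\chi_\pm=-\tfrac i2\mathsf a(\chi_\mp)\xi,\quad\delta f_\pm=-\tfrac12\mathsf c(f_\mp)\xi .\tag{4}$$

With $\eta_{\mu\nu}=\nabla_\mu\vartheta_\nu-\nabla_\nu\vartheta_\mu=-\mathsf c(f_{-\mu\nu})$, this gives $\delta f_+=\frac12\eta\xi$ and $\delta w=\mathsf d(\vartheta\xi)-\eta\xi$.

Loop momenta of the size of $M_R$ count as $O(1)$, and derivatives of background fields as $O(Q)$. The second-order part of $(J,K^{-1}J)$ consists of contact terms in $\xi$ and of $(\mathcal J,K^{-1}\mathcal J)$, where $\mathcal J=\delta J-\delta K\,K^{-1}J$.

Since $\delta J$ is at least $O(Q)$, we need $\mathcal J$ only through $O(Q^3)$. To that order $K^{-1}J=J/M^2$, and by (4)

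$$\delta K\,J=-\tfrac14\mathsf d\big[\mathsf c(J_{\lambda\mu})\vartheta_\lambda\xi\big]\quad(\text{spin }1),\qquad\delta K\,J=-\tfrac14\nabla_\mu\big[\mathsf c(J)\vartheta_\mu\xi\big]\quad(\text{spin }0).$$

For $A$ and $P$ these terms can be dropped, because there $\delta J=O(Q^2)$.

The only contact term of order $Q^2$ comes from the part $-c_d\nabla_\mu\xi\nabla_\mu\xi$ of $J_S$. Its vector analogue $\langle J_{\mu\nu}[\nabla_\mu\xi,\nabla_\nu\xi]\rangle$ is $O(Q^3)$ after partial integration.

The quadratic action is therefore $\frac12(\phi,[-\nabla^2+\sigma+\Pi]\phi)$, with $\sigma=\frac14[\mathsf a(\chi_+)-T]$ and

$$F^2\Pi=\sum_{V,A}\mathcal V_R^TK_R^{-1}\mathcal V_R-2\sum_{S,P}\mathcal V_R^TK_R^{-1}\mathcal V_R-\frac{2c_d}{M_S^2}\nabla_\mu\mathsf a(J_S)\nabla_\mu .\tag{5}$$

The vertices are

$$\begin{aligned}\mathcal V_V&=\mathsf d\circ\Theta+\kappa\eta,&\Theta_\mu&=G_V\vartheta_\mu+\frac{\mathsf c(F_Vf_{+\lambda\mu}+G_Vw_{\lambda\mu})\vartheta_\lambda}{4M_V^2},\\\mathcal V_S&=\nabla_\mu\circ\mathcal A_\mu+\mathsf a(\varrho),&\mathcal A_\mu&=c_d\alpha_\mu+\frac{\mathsf c(J_S)\vartheta_\mu}{4M_S^2},\\\mathcal V_A&=\tfrac12F_A\mathsf c(f_+),&\mathcal V_P&=\tfrac12d_m\mathsf a(\chi_+),\end{aligned}\tag{6}$$

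where $\kappa=\frac12F_V-G_V$ and $\varrho=(c_m-c_d)\nabla_\mu u_\mu-\frac{i}{2N}c_m\langle\chi_-\rangle$.

### C. Hard and soft loop momenta

We use the method of regions [13]. For soft loop momenta $\Pi=O(Q^4)$. Through order $Q^4$ the soft region is therefore just the one-loop functional of χPT.

The hard region is local and gives the matching correction. There $\Pi=O(Q^2)$, so with $G=[\mathcal P(-\nabla^2+\sigma)\mathcal P]^{-1}$ on traceless matrices,

$$\Gamma_{\rm hard}=\frac12\sum_R\operatorname{Tr}\ln K_R+\frac12\operatorname{Tr}(G\Pi)-\frac14\operatorname{Tr}(G\Pi G\Pi)+O(Q^6).\tag{7}$$

Terms without a resonance propagator are scaleless and vanish. This is why the contact terms of higher order were not needed in (5).

The couplings $e_R$ can enter only the terms of order $Q^0$ and $Q^2$ of the $e_R=0$ result. We set $e_R=0$ and restore them at the end, by replacing $M_R^2$ in those terms with the constant matrix $\mathcal M_R^2$.

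### D. Covariant propagators and integrals

The non-propagating tensor components are removed by the duality with a vector field [14]. For $H=M^2+\mathsf d^T\mathsf d$ and $D=H^{-1}$, the following identities are exact:

$$K^{-1}=\frac{1-\mathsf dD\mathsf d^T}{M^2},\quad\mathsf d^TK^{-1}=D\mathsf d^T,\quad\mathsf d^TK^{-1}\mathsf d=1-M^2D .\tag{8}$$

Moreover $\operatorname{Tr}\ln K=\operatorname{Tr}\ln H$, up to a scaleless term.

Next we use the standard reduction of the Proca operator [15]. Let $H_0=M^2-\nabla^2$ act on scalars and $H_1=M^2-\nabla^2-2\Omega$ on vectors. Then $H=H'+\Omega$, with $H'_{\mu\nu}=H_{1\mu\nu}+\nabla_\mu\nabla_\nu$.

We need $D$ only through $O(Q^2)$, and the only invariant in $\operatorname{Tr}\ln H$ at $O(Q^4)$ is $\operatorname{tr}\Omega_{\mu\nu}\Omega_{\mu\nu}$. Hence $\nabla\Omega$ may be neglected. Then $H_1\nabla=\nabla H_0$, and

$$H'^{-1}=H_1^{-1}-\frac{\nabla H_0^{-1}\nabla}{M^2},\qquad\operatorname{Tr}\ln H'=\operatorname{Tr}\ln H_1-\operatorname{Tr}\ln H_0 .\tag{9}$$

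Both $H_0$ and $H_1$ have the form to which the heat kernel applies.

We represent kernels by covariant symbols [16],

$$X(x,y)=\int_ke^{ik(x-y)}X(k)\,I(x,y),$$

where $I$ is the straight Wilson line. Through $O(Q^2)$, $\nabla_\mu$ acts from the left as $i(k_\mu-\frac12\Omega_{\mu\nu}\partial/\partial k_\nu)$. Its action from the right follows by transposition. With $s=k^2+M^2$ one finds

$$\begin{aligned}G&\to\frac{\mathcal P}{k^2}-\frac{\mathcal P\sigma\mathcal P}{k^4},\\-\nabla_\mu H_0^{-1}\nabla_\nu&\to\frac{k_\mu k_\nu}s-\frac{\Omega_{\mu\nu}}{2s}+\frac{\Omega_{\mu\rho}k_\rho k_\nu+k_\mu k_\rho\Omega_{\rho\nu}}{s^2},\\D_{\mu\nu}&\to D^0_{\mu\nu}+\frac{M^2-k^2}{2M^2s^2}\,\Omega_{\mu\nu},\qquad D^0_{\mu\nu}=\frac{\delta_{\mu\nu}+k_\mu k_\nu/M^2}s .\end{aligned}\tag{10}$$

The last line follows from the second line, Eq. (9) and $D=H'^{-1}-D^0\Omega D^0$.

In a bubble diagram both propagators carry the same Wilson line. Transporting a local vertex $Z$ along it produces $e^{-(x-y)\cdot\nabla}Z$. Hence, for local $X$ and $Z$,

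$$\operatorname{Tr}(GXYZ)=\int_x\int_k\operatorname{tr}\big[G(k-q)\,X\,Y(k)\,Z\big],\tag{11}$$

where $q=-i\nabla$ acts on $Z$ and its powers are symmetrised.

All hard integrals are multiples of

$$\ell=\frac{\Gamma(1-d/2)\,M^{d-4}}{(4\pi)^{d/2}},\qquad\text{since}\qquad\int_k\frac1{k^{2n}s}=(-1)^nM^{2-2n}\ell .\tag{12}$$

Higher powers of $1/s$ follow by differentiating with respect to $M^2$. Expanding in $q$ and averaging over angles gives

$$\begin{aligned}\int_k\frac{D^0_{\mu\nu}}{(k-q)^2}&=\ell\Big[-a\delta_{\mu\nu}+\frac b{M^2}\big((6+3d-d^2)q^2\delta_{\mu\nu}-8q_\mu q_\nu\big)\Big],\\\int_k\frac{k_\mu k_\nu}{s(k-q)^2}&=\ell\Big[\frac{M^2}d\delta_{\mu\nu}+b\big((d-2)q^2\delta_{\mu\nu}-8q_\mu q_\nu\big)\Big],\\\int_k\frac{k_\mu}{s(k-q)^2}&=-\frac{2\ell}dq_\mu .\end{aligned}\tag{13}$$

The terms with $\sigma$ or $\Omega$ are needed only at $q=0$. For $\sigma$ we use $\int_kD^0_{\mu\nu}/k^4=a\ell\delta_{\mu\nu}/M^2$ and $\int_kk_\mu k_\nu/(k^4s)=-\ell\delta_{\mu\nu}/d$. The $\Omega$ terms in the second and third lines of (10), integrated against $1/k^2$, give respectively

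$$\frac{4-d}{2d}\,\ell\,\Omega_{\mu\nu},\qquad\frac{d-3}{2M^2}\,\ell\,\Omega_{\mu\nu}.\tag{14}$$

## III. One-loop contributions including resonances up to $O(Q^4)$

All Lagrangians without the subscript $E$ are given in Minkowski space. The flavour traces and the structures $\mathcal U$, $\mathcal U_0$, $\mathcal U'$ and $\mathcal T_{V,S,M}$ are collected in the appendix. We also define

$$W=\tfrac14\langle w(w+2f_+)\rangle=\tfrac12(O_3-O_0)-O_9,\qquad E=\langle(\nabla\cdot u)^2\rangle=-\tfrac14\big(\langle\chi_-^2\rangle-O_7/N\big).$$

### A. Result for $\operatorname{Tr}\ln K_R$

The heat-kernel expansion [1, 15] shows that $\operatorname{Tr}\ln(M^2-\nabla^2-X)$ contains

$$\frac{d-2}2\,\ell\int\operatorname{tr}\Big(\frac1{12}\Omega_{\mu\nu}\Omega_{\mu\nu}+\frac12X^2\Big).$$

In units of $\ell\int\operatorname{tr}\Omega_{\mu\nu}\Omega_{\mu\nu}$, a spin-0 field thus gives $(d-2)/24$. For spin 1,

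$$\operatorname{Tr}\ln H=\operatorname{Tr}\ln H'+\operatorname{Tr}(D\Omega)+\tfrac12\operatorname{Tr}(D^0\Omega D^0\Omega).$$

By (9), (10) and (12) the three terms are

$$\frac{(d-2)(d-25)}{24}+\frac{d-1}2+\frac{d-4}4=\frac{(d-2)(d-7)}{24}.$$

The terms in $e_R$ come from expanding $\frac12n_R\int_k\operatorname{tr}\ln(k^2+\mathcal M_R^2)$, where $n_R$ counts the polarisations. Altogether,

$$\mathcal L^{(0)}=\sum_R\ell_R\Big\{\frac{(d-2)t_RN}{384}\langle(w+2f_+)^2\rangle+n_R\Big[Ne_RM_R^2\langle\chi_+\rangle-\frac{d-2}4e_R^2\big(N\langle\chi_+^2\rangle+O_6\big)\Big]\Big\}.\tag{15}$$

Here $(t_R,n_R)=(1,1)$ for spin 0 and $(d-7,\,d-1)$ for spin 1.

### B. Result for $\operatorname{Tr}(G\Pi)$

By (8), the vector part of $F^2\Pi$ is

$$\Theta^T(1-M_V^2D)\Theta+\kappa\big(\Theta^TD\mathsf d^T\eta+\text{transpose}\big)+\kappa^2\eta^TK_V^{-1}\eta .$$

The leading symbol of $D\mathsf d^T$ is $-ik_\lambda/s$. The angular average of $K_V^{-1}$ is $(1-2k^2/(ds))/M_V^2$. Equations (11)–(14) then give

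$$\begin{aligned}-\frac{2F^2}{\ell_V}\mathcal L_{E}^{V}=\operatorname{tr}\Big\{&-a\big(M_V^2\Theta_\mu^T\Theta_\mu+G_V^2\sigma T\big)+\frac{\kappa^2+2\kappa G_V}d\,\eta_{\mu\nu}^T\eta_{\mu\nu}+\frac{d-3}2G_V^2\,\vartheta_\mu^T\Omega_{\mu\nu}\vartheta_\nu\\&+bG_V^2\big[(6+3d-d^2)\nabla_\nu\vartheta_\mu^T\nabla_\nu\vartheta_\mu-4\nabla_\mu\vartheta_\mu^T\nabla_\nu\vartheta_\nu-4\nabla_\nu\vartheta_\mu^T\nabla_\mu\vartheta_\nu\big]\Big\}.\end{aligned}\tag{16}$$

In the same way the scalar part is

$$\begin{aligned}-\frac{F^2}{\ell_S}\mathcal L_{E}^{S}=\operatorname{tr}\mathcal P\Big\{&\frac1d\big(M_S^2\mathcal A_\mu^T\mathcal A_\mu+c_d^2\sigma\mathcal PT'\big)-\frac{4c_d}d\mathsf a(\varrho)\nabla_\mu\alpha_\mu-\mathsf a(\varrho)^2+\frac{4-d}{2d}c_d^2\,\alpha_\mu\Omega_{\mu\nu}\alpha_\nu\\&+bc_d^2\big[(d-2)\nabla_\nu\alpha_\mu\nabla_\nu\alpha_\mu-4\nabla_\mu\alpha_\mu\nabla_\nu\alpha_\nu-4\nabla_\nu\alpha_\mu\nabla_\mu\alpha_\nu\big]\Big\}.\end{aligned}\tag{17}$$

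Equation (1) implies $\langle u_\mu[\Gamma_{\mu\nu},u_\nu]\rangle=W$. Up to total derivatives, therefore,

$$\langle\nabla_\nu u_\mu\nabla_\mu u_\nu\rangle=E+W,\qquad\langle\nabla_\nu u_\mu\nabla_\nu u_\mu\rangle=E+W+\tfrac12\langle f_-^2\rangle .$$

We insert these relations, the flavour traces and $\kappa^2+2\kappa G_V=\frac14F_V^2-G_V^2$. We restore $e_R$ using $\partial(M^2\ell)/\partial M^2=\frac{d-2}2\ell$. The results are

$$\begin{aligned}\frac{\mathcal L^{(1)}_V}{\ell_V}={}&ag\Big[NM_V^2\langle u\cdot u\rangle+\frac{\mathcal U}4+\frac{1-2(d-2)e_V}4\mathcal T_V(\chi_+)\Big]-\frac{Na}4\big(g\langle w^2\rangle+h\langle wf_+\rangle\big)\\&+Nbg\Big[\frac{d^3-5d^2+6d+8}4W-(d-1)(d-2)E-\frac{(d-2)(d+1)}2\langle f_-^2\rangle\Big]+\frac{Ny_V}{4d}\langle f_-^2\rangle\end{aligned}\tag{18}$$

and

$$\begin{aligned}\frac{\mathcal L^{(1)}_S}{\ell_S}={}&\frac{z_1}d\Big[-2\bar NM_S^2\langle u\cdot u\rangle-\frac{\mathcal U'+\mathcal T_S(\chi_+)}2+(d-2)e_S\mathcal T_M(\chi_+)\Big]+\frac{z_1(NO_3-O_1)+z_2(NO_5-O_4)}d\\&+z_1\Big[2\bar Nb(d-6)+\frac{4-d}{2d}\Big(N-\frac4N\Big)\Big]W+\bar Nb(d-2)z_1\langle f_-^2\rangle\\&-2\bar N\Big[b(d-1)(d-2)z_1-\frac{2(d-2)}dz_2+z_3\Big]E+\Big(1-\frac1{N^2}\Big)z_3O_7 .\end{aligned}\tag{19}$$

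The vertices $\mathcal V_A$ and $\mathcal V_P$ are already $O(Q^2)$. They enter like the terms $\kappa^2\eta^T\eta$ and $\mathsf a(\varrho)^2$ above:

$$\mathcal L^{(1)}_{A,P}=\frac{Ny_A\ell_A}{4d}\langle f_+^2\rangle-\frac{z_4\ell_P}2\big(\bar N\langle\chi_+^2\rangle+O_6\big).\tag{20}$$

### C. Result for $\operatorname{Tr}(G\Pi G\Pi)$

Only the $O(Q^2)$ symbol is needed here. With $n=k/|k|$, $\vartheta_n=n\cdot\vartheta$ and $\alpha_n=n\cdot\alpha$, it reads

$$G\Pi=\mathcal P\Big[g\,\frac{T-\vartheta_n^T\vartheta_n}{k^2+M_V^2}-\frac{2z_1\alpha_n^2}{k^2+M_S^2}+\frac{2c_d\,\mathsf a(J_S)}{F^2M_S^2}\Big]\mathcal P .$$

The radial integrals are $\int_k1/s=M^2\ell$, $\int_k1/s^2=-\frac{d-2}2\ell$ and

$$\int_k\frac1{(k^2+M_V^2)(k^2+M_S^2)}=-\ell_{VS},\qquad\ell_{VS}=\frac{M_V^2\ell_V-M_S^2\ell_S}{M_V^2-M_S^2}.$$

The angular averages are $\overline{n_\mu n_\nu}=\delta_{\mu\nu}/d$ and $\overline{n_\mu n_\nu n_\rho n_\tau}=b(\delta_{\mu\nu}\delta_{\rho\tau}+\delta_{\mu\rho}\delta_{\nu\tau}+\delta_{\mu\tau}\delta_{\nu\rho})$. The square of the last term in $G\Pi$ is scaleless. The other five products give

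$$\begin{aligned}\mathcal L^{(2)}={}&-\tfrac14(d-2)b\,g^2\ell_V\big[(d^2-2)\mathcal U+\mathcal U_0\big]\\&-(d-2)b\,z_1^2\ell_S\Big[\Big(N-\frac{16}N\Big)(O_0+2O_3)+\Big(3+\frac8{N^2}\Big)(O_1+2O_2)\Big]\\&+2b\,gz_1\ell_{VS}\big[N(d\,O_3-O_0)+(d+3)O_1-2(d+1)O_2\big]\\&+\frac{c_d}{F^2}\Big[\frac4dz_1\ell_S\,\mathcal T_S(J_S)-2ag\frac{M_V^2}{M_S^2}\ell_V\,\mathcal T_V(J_S)\Big].\end{aligned}\tag{21}$$

This completes the evaluation of (7).

### D. Renormalisation and matching of the low-energy constants

We subtract as in [1], with

$$\bar\lambda=\frac{\mu^{d-4}}{16\pi^2}\Big[\frac2{d-4}-\ln4\pi-\Gamma'(1)-1\Big].$$

For $x_R=\ln(M_R^2/\mu^2)$ and any coefficient $C(d)$,

$$C(d)\,\ell_R=C(4)\,\bar\lambda+\frac{C(4)\,x_R+2C'(4)}{16\pi^2}+O(d-4).\tag{22}$$

The same holds for $\ell_{VS}$, with $x_{VS}=(M_V^2x_V-M_S^2x_S)/(M_V^2-M_S^2)$.

Write the finite part of the hard Lagrangian as

$$\frac1{16\pi^2}\Big[\frac{l_F}4\langle u\cdot u\rangle+\frac{l_\chi}4\langle\chi_+\rangle+\sum_il_iO_i\Big].$$

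Denote the χPT constants by $F_\chi$, $B_\chi$ and $L_i^r$, and let $B$ be the constant in the definition of $\chi$ in (2). Then, to one-loop accuracy,

$$F_\chi^2=F^2+\frac{l_F}{16\pi^2},\qquad\frac{F_\chi^2B_\chi}B=F^2+\frac{l_\chi}{16\pi^2},\qquad L_i^r=\Big(\frac B{B_\chi}\Big)^{\nu_i}\big(L_i^{\rm tree}+\tilde L_i^r\big)+\frac{l_i}{16\pi^2}.\tag{23}$$

Here $\nu_i$ counts the factors of $\chi_\pm$ in $O_i$, and

$$\sum_iL_i^{\rm tree}O_i=\sum_{S,P}\frac{\langle J_R^2\rangle}{2M_R^2}-\sum_{V,A}\frac{\langle J_R^2\rangle}{M_R^2}.$$

Each $l$ is the sum of the contributions below. By (22), its pole is obtained by adding the coefficients of all logarithms and multiplying by $\bar\lambda$.

**Vector mesons** ($x=x_V$):

$$\begin{aligned}l_F&=3NgM_V^2(x+\tfrac16),\qquad l_\chi=12Ne_VM_V^2(x+\tfrac23),\\l_0&=N\big[\tfrac1{32}(x+\tfrac13)+\tfrac7{24}g(x-\tfrac1{21})-\tfrac1{48}g^2(x+\tfrac16)\big],\\l_1&=\tfrac12l_2=\tfrac3{16}g(x+\tfrac16)-\tfrac5{16}g^2(x+\tfrac{37}{30}),\\l_3&=-N\big[\tfrac1{32}(x+\tfrac13)+\tfrac5{48}g(x-\tfrac{13}{30})+\tfrac7{24}g^2(x+\tfrac{55}{42})\big],\\l_4&=l_5/N=\tfrac3{16}g(x+\tfrac16)-\tfrac34ge_V(x+\tfrac76),\\l_6&=-\tfrac32e_V^2(x+\tfrac53),\qquad l_7=-\tfrac1{16}g(x+\tfrac56),\\l_8&=N(l_6-l_7),\qquad l_{12}=2N(l_6+l_7),\\l_9&=N\big[\tfrac18(x+\tfrac13)+\tfrac38h(x+\tfrac16)-\tfrac16g(x+\tfrac{11}{12})\big],\\l_{10}&=N\big[-\tfrac18(x+\tfrac13)-\tfrac18y_V(x-\tfrac12)+\tfrac5{12}g(x+\tfrac{17}{30})\big],\\l_{11}&=N\big[-\tfrac1{16}(x+\tfrac13)+\tfrac1{16}y_V(x-\tfrac12)-\tfrac5{24}g(x+\tfrac{17}{30})\big].\end{aligned}\tag{24}$$

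**Axial-vector mesons.** In (24) set $g=h=0$, replace $V$ by $A$, and reverse the sign of the $y$ term in $l_{10}$.

**Scalars** ($x=x_S$, $\bar x=x-\frac12$). Define

$$\begin{gathered}p=\tfrac N{192}(x+1),\qquad\omega=z_1\big[\tfrac1{18}(N+\tfrac7N)-\tfrac16\bar Nx\big],\qquad t=\tfrac1{12}z_1^2(x+\tfrac16),\\\epsilon=\tfrac14z_1(x+\tfrac56)-z_2(x+\tfrac12)+z_3x .\end{gathered}$$

Then

$$\begin{aligned}l_F&=-2\bar Nz_1M_S^2\bar x,\qquad l_\chi=4Ne_SM_S^2x,\\l_0&=-2p-\tfrac12\omega-(N-\tfrac{16}N)t,\\l_1&=\big[(1+\tfrac4{N^2})z_1-\tfrac38\big]z_1\bar x-(3+\tfrac8{N^2})t,\\l_2&=\tfrac14z_1\bar x-2(3+\tfrac8{N^2})t,\\l_3&=2p+\tfrac12\omega+\big[(N-\tfrac8N)z_1+\tfrac N8\big]z_1\bar x-2(N-\tfrac{16}N)t,\\l_4&=\big[(1+\tfrac4{N^2})z_1(z_2-\tfrac18)-\tfrac14z_2\big]\bar x+\tfrac12e_Sz_1(x+\tfrac12),\\l_5&=\big[(N-\tfrac8N)z_1(z_2-\tfrac18)+\tfrac N4z_2\big]\bar x+\tfrac12(N-\tfrac4N)e_Sz_1(x+\tfrac12),\\l_6&=-\tfrac12e_S^2(x+1),\qquad l_7=-\tfrac{\bar N}{2N}\epsilon+(1-\tfrac1{N^2})z_3x,\\l_8&=Nl_6+\tfrac12\bar N\epsilon,\qquad l_{12}=2Nl_6-\bar N\epsilon,\qquad l_9=-8p-\omega,\\l_{10}&=8p-\tfrac16\bar Nz_1(x+\tfrac16),\qquad l_{11}=4p+\tfrac1{12}\bar Nz_1(x+\tfrac16).\end{aligned}\tag{25}$$

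**Pseudoscalars.** In (25) set $z_1=z_2=z_3=0$ and replace $S$ by $P$. Then add $-\frac12z_4x_P$ times $1$, $\bar N$ and $2\bar N$ to $l_6$, $l_8$ and $l_{12}$, respectively.

**Vector–scalar terms**, with $v=\frac32(M_V^2/M_S^2)(x_V+\frac16)$:

$$\begin{aligned}l_0&=-Ngz_1\big(\tfrac1{12}x_{VS}-\tfrac5{72}\big),&l_1&=gz_1\big(\tfrac7{12}x_{VS}-\tfrac{23}{72}-v\big),\\l_2&=-gz_1\big(\tfrac56x_{VS}-\tfrac{13}{36}\big),&l_3&=Ngz_1\big(\tfrac13x_{VS}-\tfrac19-v\big),\\l_4&=-gz_2v,&l_5&=Nl_4 .\end{aligned}\tag{26}$$

For $N=3$, the Cayley–Hamilton relation $O_0=\frac12O_1+O_2-2O_3$ eliminates $l_0$.

One consequence concerns the Zweig-rule violating combination $L_2-2L_1$, which vanishes at tree level. Its one-loop part is

$$l_2-2l_1=z_1\Big\{\Big[1-2z_1\Big(1+\frac4{N^2}\Big)\Big]\big(x_S-\tfrac12\big)-2g\big(x_{VS}-\tfrac12\big)+2gv\Big\}.\tag{27}$$

Vector mesons contribute to it only in combination with scalars.

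### E. Cross checks

The following results were obtained by other methods and were not used above.

*Current correlator.* For $N=3$, the vector and axial-vector parts of $l_{10}$ are those of [5].

*Vector form factor.* Reference [7] uses $N=2$ and a massless pseudoscalar singlet. This amounts to $\mathcal P=1$ and removes the $1/N$ terms from $\bar N$ and $\omega$. Then $l_F$ reproduces the wave-function renormalisation in their Eq. (21). The $h$ term of $l_9$ reproduces the corresponding part of the vertex correction in their Eqs. (32) and (35). For $2g=4z_1=1$, the remaining terms give

$$-2l_9=-\tfrac16\big(x_V+3x_A-x_P-\tfrac{13}6\big),$$

in agreement with the low-energy limit of their form factor.

*Decay constants.* The terms of $l_4$ proportional to $g$, $z_2$, $ge_V$ and $z_1e_S$ agree with [9].

*Heavy Higgs boson.* Take $N=2$ and $z_1=\frac12$, and drop $p$, so that only a singlet scalar remains. For $N=2$ one has $O_0=O_2-\frac12O_1$ and $O_3=\frac12O_1$. The additional couplings of the linear sigma model affect only $O_1$ at this order in the chiral limit. Equation (25) gives

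$$l_0+l_2=l_9=\tfrac1{12}\big(x-\tfrac{11}6\big),\qquad l_{10}=-\tfrac1{12}\big(x+\tfrac16\big).$$

These are the known values [17]. The first of them tests the four-Goldstone terms in (19) and (21).

### F. Three flavours with vector mesons only

Reference [3] writes $F_r^2=F^2+\varphi\bar\lambda/F^2$ and $L_i^r=L_i+(\frac12\Gamma_i+\Lambda_i)\bar\lambda$, with the sign convention $\Gamma_4=-\frac18$. The coefficients for $H_{1,2}$ are called $\eta_{1,2}$. Its parameters are related to ours by $h_P^2\psi=g/8$, $h_P\psi=h/32$ and $\psi=y_V/128$.

**Table I.** Renormalisation coefficients from (24), compared with those printed in [3]. Both have $\Lambda_6=0$.

| | This work | Ref. [3] |
|---|---|---|
| $\varphi$ | $9G_V^2M_V^2$ | $-9G_V^2M_V^2$ |
| $\Lambda_1=\frac12\Lambda_2$ | $\frac3{64}+\frac58g-\frac{11}{32}g^2$ | $\frac3{64}-\frac{11}{48}g-\frac{11}{128}g^2$ |
| $\Lambda_3$ | $-\frac9{32}-\frac{33}{16}g-\frac34g^2$ | $-\frac9{32}+\frac18g-\frac38g^2$ |
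| $\Lambda_4=\frac13\Lambda_5=-3\Lambda_7=\Lambda_8=-\frac12\eta_2$ | $\frac3{16}g$ | $-\frac3{16}g$ |
| $\Lambda_9$ | $\frac38+\frac98h-\frac12g$ | $\frac38-\frac98h+\frac74g$ |
| $\Lambda_{10}$ | $-\frac38-\frac38y_V+\frac54g$ | $-\frac38-\frac38y_V-\frac54g$ |
| $\eta_1$ | $-\frac3{16}+\frac3{16}y_V-\frac58g$ | $-\frac3{16}+\frac3{16}y_V+\frac58g$ |

The pure vector loop and the $y_V$ terms agree. All terms containing $G_V$ differ. Wherever the calculations of Sec. III E overlap with the table, they support the first column.

The sign of $\Lambda_4$ also has a direct explanation. At large $k$ the vector part of $\Pi$ tends to $g(T-\vartheta_n^T\vartheta_n)$, whose angular average is $\frac34gT$. This cancels the term $-\frac14T$ in $\sigma$ at $3G_V^2=F^2$, the high-energy relation known from partial waves [18].

Indeed, after adding the Goldstone loops [1, 19], the poles of $O_4$ and $O_1$ in the $N$-flavour basis are

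$$-\frac{1-3g}{16}\,\bar\lambda,\qquad-\frac{(1-3g)^2+g^2}{32}\,\bar\lambda .$$

The coefficient printed in [3] would give $1+3g$ in the first expression. The second shows that no value of $G_V$ makes the $N$-flavour vector model finite at order $Q^4$.

At the KSFR point $g=\frac12$, $h=1$, $y_V=2$, we obtain $\Lambda_{10}=-\frac12$ and $\eta_1=-\frac18$, in place of $-\frac74$ and $\frac12$. These two coefficients are thus not exceptionally large, contrary to the observation in [3]. At the same point and $\mu=M_V$, the three-flavour finite parts are

$$(l_1,\,l_3,\,l_4,\,l_7,\,l_9,\,l_{10})=\big(-\tfrac{59}{768},\,-\tfrac{17}{64},\,\tfrac1{64},\,-\tfrac5{192},\,\tfrac1{12},\,\tfrac{29}{48}\big).$$

In particular, the loops shift $L_1$ by $-0.5\times10^{-3}$ and $L_3$ by $-1.7\times10^{-3}$.

## IV. Spin-1 contributions including the $\eta$-singlet

Let $\phi$ now contain the singlet, with a squared mass of order $Q^2$. The vertices $\mathcal V_V$ and $\mathcal V_A$ consist of commutators. They annihilate the singlet and depend only on the traceless parts of $u_\mu$ and $f_\pm$. The singlet mass therefore drops out of $\operatorname{tr}\sigma T$. The traceless part of the equation of motion is also unchanged.

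Hence (24) and its axial-vector analogue remain valid, provided the $O_i$ are built from the traceless parts of $u_\mu$ and $f_\pm$. In this basis $L_7$ keeps its pole, and spin-1 loops require no counter term for the topological susceptibility. Both statements differ from Sec. IV of [3].

## V. Outlook

Equations (23)–(26) complete the one-loop matching of the Lagrangian (2) through order $Q^4$. They do not fix the constants $\tilde L_i^r$, into which any one-loop redefinition of the resonance parameters can be absorbed. Numerical predictions require a further condition, such as the short-distance constraints of [12].

Other couplings with two resonances, in particular the vertex with two vector mesons and one pseudoscalar, have not been included. They would add vertices to (5) and leave the propagators and integrals of Sec. II D unchanged.

## Appendix: Flavour traces

The trace of the map $X\mapsto AXB$ is $\langle A\rangle\langle B\rangle$, and $\mathcal PX=X-\langle X\rangle/N$. All formulas below follow by expanding the commutators and anticommutators with these two rules and $\langle u_\mu\rangle=0$.

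Define

$$\begin{gathered}\mathcal U=NO_3+O_1+2O_2,\qquad\mathcal U_0=NO_0+O_1+2O_2,\qquad\mathcal U'=NO_3+O_1-2O_2,\\\mathcal T_V(X)=N\langle Xu^2\rangle+\langle X\rangle\langle u^2\rangle,\qquad\mathcal T_M(X)=(N-\tfrac4N)\langle Xu^2\rangle+\langle X\rangle\langle u^2\rangle,\\\mathcal T_S(X)=(N-\tfrac8N)\langle Xu^2\rangle+(1+\tfrac4{N^2})\langle X\rangle\langle u^2\rangle .\end{gathered}$$

In the Minkowski results $u^2$ means $u\cdot u$. In the following Euclidean traces it means $u_\mu u_\mu=-u\cdot u$:

$$\begin{aligned}&\operatorname{tr}\mathsf c(A)^T\mathsf c(B)=2N\langle AB\rangle-2\langle A\rangle\langle B\rangle,&&\operatorname{tr}\mathcal P\mathsf a(A)\mathsf a(B)=2\bar N\langle AB\rangle+2\langle A\rangle\langle B\rangle,\\&\operatorname{tr}\Omega_{\mu\nu}\Omega_{\mu\nu}=-\tfrac N8\langle(w+2f_+)^2\rangle,&&\operatorname{tr}\vartheta_\mu^T\mathsf c(Y_{\lambda\mu})\vartheta_\lambda=N\langle wY\rangle,\\&\operatorname{tr}\vartheta_\mu^T\Omega_{\mu\nu}\vartheta_\nu=NW,&&\operatorname{tr}\mathcal P\alpha_\mu\Omega_{\mu\nu}\alpha_\nu=(N-\tfrac4N)W,\\&\operatorname{tr}T^2=2\mathcal U,\quad\operatorname{tr}TT'=2\mathcal U',&&\operatorname{tr}\vartheta_\mu\vartheta_\nu\vartheta_\mu\vartheta_\nu=2\mathcal U_0,\\&\operatorname{tr}\mathsf a(X)T=2\mathcal T_V(X),&&\operatorname{tr}\mathcal P\mathsf a(X)\mathcal PT'=2\mathcal T_S(X),\\&\operatorname{tr}\mathcal P\alpha_\mu\mathsf a(X)\alpha_\mu=2\mathcal T_M(X),&&\operatorname{tr}\alpha_\mu\mathsf c(X)\vartheta_\mu=-2N\langle Xu^2\rangle+2\langle X\rangle\langle u^2\rangle .\end{aligned}$$

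Here $Y_{\lambda\mu}$ is antisymmetric. Finally, with $u_n=n\cdot u$,

$$\begin{gathered}\operatorname{tr}(\mathcal P\alpha_n^2)^2=(2N-\tfrac{32}N)\langle u_n^4\rangle+(6+\tfrac{16}{N^2})\langle u_n^2\rangle^2,\qquad\operatorname{tr}\vartheta_n^T\vartheta_n\alpha_n^2=2N\langle u_n^4\rangle-2\langle u_n^2\rangle^2,\\\overline{\langle u_n^4\rangle}=b\,(O_0+2O_3),\qquad\overline{\langle u_n^2\rangle^2}=b\,(O_1+2O_2).\end{gathered}$$
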